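\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dobs}{D^{obs}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Size of the Unadjusted Pairwise Randomization Test for Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pairwise imputation-based randomization test (PIRT) of \citet{zhong} is known to have size below $2\alpha$ when it rejects at threshold $\alpha$. This paper studies how much of the factor of two is real. For any design and statistic, I bound the size by the $p$-value of a single mixture of rejected assignments, which implies the known bound. For one-sided difference-in-means, rank and regression statistics in standard designs with local exposures and overlap, it gives size at most $\alpha+O(\lambda/\tau)$. Here $\lambda$ is the largest share of the data that one randomized unit can move, and $\tau$ is the typical magnitude of the compared difference. On bounded-degree networks with $\tau$ of order $N^{-1/2}$, the excess is $O(N^{-1/2})$. The rate $\lambda/\tau$ is optimal. Two counterexamples mark the limits of the result. On unrestricted networks the difference in means attains the factor of two, even when only one outcome is missing. Its absolute value can over-reject asymptotically even on networks of degree one.
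\end{abstract}

\section{Introduction}

A researcher who wants to know whether policing one street pushes crime onto the next faces a null hypothesis that fills in only some of the missing potential outcomes. The PIRT of \citet{zhong} handles such a hypothesis by comparing the observed assignment with each alternative on the units that are imputable under both. Zhong's Theorem~1 shows that the test has level $\alpha$ if one rejects when the $p$-value is at most $\alpha/2$.

Halving the threshold matters in practice. In Zhong's reanalysis of the Bogot\'a experiment of \citet{blattman}, the $p$-values for displacement of violent crime are $0.027$ and $0.047$. Both are below $0.05$, and neither is below $0.025$. The simulations in that paper indicate that the \emph{unadjusted} test, which rejects at $\alpha$, already controls size. Its theory guarantees only $2\alpha$.

In this paper, I study the size of the unadjusted test itself. The first result holds in the full generality of Zhong's theorem. Each assignment has a \emph{row}, which lists the margins by which it beats the other assignments. Its $p$-value is the probability that this row is nonpositive. I show that the whole rejection region lies in the set where one mixture of rejected rows is nonpositive (Theorem~\ref{thm:mix}). Markov's inequality then returns the bound $2\alpha$. If the mixtures are within $\delta$ of normal, the bound is $\alpha+2\delta$, because mixing does not lower the ratio of mean to standard deviation below its smallest value.

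The second result applies this to the statistics used in practice. It covers complete, stratified, matched-pair, cluster and Bernoulli randomization, and bounds the excess size by a multiple of $\lambda/\tau$ (Theorem~\ref{thm:main}). For weighted sums of outcomes, the relevant quantities can be computed from the observed data, and nothing is assumed about the outcomes (Theorem~\ref{thm:sum}).

The third result concerns sharpness (Theorem~\ref{thm:sharp}). The rate $\lambda/\tau$ is attained. One might hope that the difference in means is valid at $\alpha$ with no conditions, or that the two-sided test based on its absolute value behaves like the one-sided test. Both statements are false.

\paragraph{Literature Review}
The PIRT is an alternative to the conditional tests of \citet{athey} and \citet{puelz}. Its factor of two comes from the counting argument behind the jackknife+ \citep{barber} and the regression test of \citet{guan}. \citet{liuzhong} apply that argument conditionally, and \citet{lsz} extend the PIRT to monotone nulls while keeping the halved threshold. The factor is known to be sharp for the jackknife+ \citep{barber} and for a group version of Guan's test \citep{lzz}. A recent preprint \citep{jack} shows that the jackknife+ $p$-value is a $p^*$-value in the sense of \citet{wang}, which still costs a factor of two at a fixed threshold.

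The closest earlier way of reducing the factor is the stability analysis of \citet{barber}, in which the pairwise comparisons nearly agree with a single ranking. I do not assume this. The part of the comparison that no ranking explains may be as large as the rest.

Several tools are borrowed. The mixture in Theorem~\ref{thm:mix} is an optimal strategy in a symmetric zero-sum game, as in the maximal lotteries of \citet{fishburn}. The convexity of Gaussian tail constraints goes back to \citet{kataoka}. I also need a normal approximation for local functions of random permutations, which I prove by combining the methods of \citet{chatterjee} and \citet{shao}. See \citet{chin} and \citet{tian} for related approximations in experiments.

Section~\ref{sec:setup} sets out the framework. Section~\ref{sec:size} gives the upper bounds and Section~\ref{sec:sharp} the lower bounds. Section~\ref{sec:conc} concludes. Proofs are in the appendices.

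\section{Setup and Null Hypothesis of Interest}\label{sec:setup}

There are $N$ units. The assignment $\Dobs\in\{0,1\}^N$ has a known law $P$ with support $\Omega$, and $D$ is an independent draw from $P$. The potential outcomes $Y(d)\in\mathbb R^N$ are fixed. Given sets of assignments $\mathcal D_1,\dots,\mathcal D_N$, the \emph{partially sharp null} is
\[
H_0:\quad Y_i(d)=y_i\quad\text{for all $i$ and all } d\in\mathcal D_i,
\]
for some unknown numbers $y_i$. The imputable units under $d$ are $\I(d)=\{i:d\in\mathcal D_i\}$. A statistic $T(Y,d,d')$ is \emph{pairwise imputable} if it uses $Y$ only on $\I(d)\cap\I(d')$. I take $T$ to be real-valued; replacing $T$ by $\arctan T$ removes infinite values and changes no $p$-value.

\begin{definition}[Contrast and $p$-value]
The contrast of $d$ against $d'$ is
\[
\Delta(d,d')=T(Y(d),d,d')-T(Y(d),d',d).
\]
The row of $d$ is the function $\Delta_d=\Delta(d,\cdot)$. The PIRT $p$-value is $p(d)=P(\Delta_d(D)\le0)$. The scale $M(d)$ is the largest $\tau$ with $P(|\Delta_d(D)|\ge\tau)\ge1/2$.
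\end{definition}

The row of $\Dobs$ is observed, and hence so are $p(\Dobs)$ and $M(\Dobs)$. Under $H_0$, pairwise imputability gives $T(Y(d),d,d')=T(Y(d'),d,d')=T(y,d,d')$. The contrast is therefore \emph{antisymmetric}: $\Delta(d,d')=-\Delta(d',d)$. I say that $d$ \emph{beats} $d'$ if $\Delta(d,d')>0$. In this notation, Zhong's Theorem~1 reads $P(p(\Dobs)\le\alpha)<2\alpha$.

In the leading case, $\mathcal D_i$ consists of the assignments that treat no unit within distance $\epsilon_s$ of $i$. The \emph{difference in means} splits $\I(d)\cap\I(d')$ into two groups. The neighbor group holds the units within a larger distance $\epsilon_c$ of a unit treated by $d$, and the control group holds the rest. The statistic is the first group's mean outcome minus the second's.

Throughout, $\Phi$ and $\phi$ are the standard normal distribution function and density, $\bar\Phi=1-\Phi$, and $z_\beta=\Phi^{-1}(1-\beta)$.

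\paragraph{Running Example.}
One of three street segments $1,2,3$ is treated at random. Segments $1$ and $3$ are adjacent. Four other segments are never treated: $4$ is adjacent to $1$, both $5$ and $6$ to $2$, and $7$ to $3$. Untreated segments are imputable, and the neighbor group consists of those adjacent to the treated one. Let $y=(2,0,-2,1,0,0,-1)$, and name each assignment by its treated segment. The difference in means gives
\[
\Delta(2,1)=\Delta(3,2)=5/6,\qquad \Delta(1,3)=5/2.
\]
The comparisons form a cycle. Every assignment has $p$-value $2/3$, so the test with threshold $2/3$ always rejects.

\section{Size of the Unadjusted PIRT}\label{sec:size}

\subsection{A Bound for Any Design and Statistic}

\begin{theorem}[Mixture bound]\label{thm:mix}
Let $K$ be an antisymmetric function on $\Omega\times\Omega$, with rows $K_d=K(d,\cdot)$. For every nonempty $A\subseteq\Omega$ there is a probability vector $\mu$ on $A$ such that
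\[
A\subseteq\{d':K_\mu(d')\le0\},\qquad\text{where } K_\mu=\sum_{d\in A}\mu(d)K_d.
\]
Consequently, for every nonempty convex set $\mathcal C$ of functions on $\Omega$,
\[
P(K_{\Dobs}\in\mathcal C)\le\sup_{f\in\mathcal C}P(f(D)\le0).
\]
\end{theorem}

The PIRT rejects when the observed row belongs to $\{f:P(f(D)\le0)\le\alpha\}$. If this set were convex, the size would be at most $\alpha$. Excess size can therefore come only from its failure to be convex.

\begin{corollary}\label{cor:gen}
Suppose $H_0$ holds and $A=\{d\in\Omega:p(d)\le\alpha\}$ is nonempty.
\begin{enumerate}
\item[(a)] $P(A)\le2\alpha-\min_{d\in\Omega}P(d)$.
\item[(b)] Let $(Z_d)_{d\in A}$ be a Gaussian vector, or any log-concave vector that is symmetric about its mean. Suppose $\alpha+\delta<1/2$ and, for all probability vectors $\mu$ on $A$,
\[
\Big|P(\Delta_\mu(D)\le0)-P\Big(\sum_d\mu(d)Z_d\le0\Big)\Big|\le\delta.
\]
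Then $P(A)\le\alpha+2\delta$.
\end{enumerate}
\end{corollary}

Part (a) contains Zhong's theorem. Part (b) allows each row to have its own variance, and it does not require the observed statistic to be approximately normal. The laws it admits include a Gaussian vector conditioned on a centered symmetric convex set, which is the usual approximation under rerandomization.

\paragraph{Running Example Continued.}
With $A=\Omega$, the weights $\mu=(1/5,3/5,1/5)$ give $\Delta_\mu\equiv0$. Part (a) holds with equality at $\alpha=2/3$.

\subsection{Means, Ranks and Regression Coefficients}

\begin{assumption}[Blocked design]\label{ass:design}
The assignment is a function of labels $X=(X_1,\dots,X_n)$. The positions $1,\dots,n$ are partitioned into independent blocks. Within a block, a fixed list of labels is permuted uniformly at random. A block with a single position may instead draw its label from any law on a finite set.
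\end{assumption}

Positions are the units of randomization, such as hotspots or clusters. The assumption covers Bernoulli designs with unequal probabilities, as well as complete, stratified, matched-pair and cluster randomization. Block sizes and treated fractions are unrestricted. I write $x,x'$ for label vectors that produce the assignments $d,d'$, and $X'$ for an independent copy of $X$.

\begin{assumption}[Smooth local statistic]\label{ass:stat}
There are $k\ge1$, $\lambda,\gamma,B>0$ and a vector $S=(S_1,\dots,S_q)$ of functions of $(x,x')$ with the following properties.
\begin{enumerate}
\item[(i)] Each $S_r$ is a sum $\sum_a\psi_a(x_{u_a},x'_{u_a})$, where $u_a$ is a set of at most $k$ positions,
\[
\sum_a\|\psi_a\|_\infty\le1,\qquad\text{and}\qquad \max_j\sum_{a:\,j\in u_a}\|\psi_a\|_\infty\le\lambda.
\]
\item[(ii)] Let $\theta=\E S(X,X')$. Whenever $\|S(x,x')-\theta\|_\infty\le\gamma$, we have $T(y,d,d')=H(S(x,x'))$. The partial derivatives of $H$ of orders one to three are continuous and bounded by $B$ on that cube.
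\end{enumerate}
\end{assumption}

Nothing is assumed about $T$ outside the cube, so the convention for empty groups is irrelevant. In the examples, the imputability and exposure of unit $i$ depend only on the labels in a set $J_i$ of at most $k$ positions. For the distance null, $J_i$ consists of the units eligible for treatment that lie within $\epsilon_c$ of $i$.

\begin{example}[Difference in means]\label{ex:dim}
Scale the outcomes so that $N^{-1}\sum_i|y_i|\le1$. Let $S_1,S_3$ be the outcome totals of the two groups and $S_2,S_4$ their sizes, all divided by $N$. Then $H=S_1/S_2-S_3/S_4$, and one may take
\[
\lambda=\max_j\frac1N\sum_{i:\,j\in J_i}\max(1,|y_i|).
\]
If each group holds an expected share of at least $2\gamma$ of the units, (ii) holds with $B$ depending only on $\gamma$.
\end{example}

\begin{example}[Ranks]
Let $U$ be $N^{-2}$ times the sum of $\operatorname{sign}(y_i-y_{i'})$ over neighbors $i$ and controls $i'$. The difference in mean ranks, divided by $N$, equals $(U/2)(1/S_2+1/S_4)$. Under the same condition on group shares, Assumption~\ref{ass:stat} holds for arbitrary outcomes, with $2k$ in place of $k$ and $\lambda=2\max_j|\{i:j\in J_i\}|/N$.
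\end{example}

\begin{example}[Regression]
Regress the outcome on exposures and covariates, all bounded by one, over $\I(d)\cap\I(d')$. Let $S$ collect the Gram matrix and the cross-products with $y$, divided by $N$. If the expected Gram matrix has eigenvalues bounded away from zero, any coefficient satisfies Assumption~\ref{ass:stat}, with the scaling and $\lambda$ of Example~\ref{ex:dim}.
\end{example}

\begin{theorem}\label{thm:main}
Suppose $H_0$ and Assumptions~\ref{ass:design} and~\ref{ass:stat} hold, and let $\alpha\in(0,1/2)$. There is a constant $C$, depending only on $(\alpha,q,\gamma,B)$, such that:
\begin{enumerate}
\item[(a)] For every $\tau\in(0,1]$,
\[
P\big(p(\Dobs)\le\alpha,\ M(\Dobs)\ge\tau\big)\le\alpha+Ck^3\,\frac{\lambda}{\tau}.
\]
\item[(b)] If $Ck^3\lambda\le1$, the test that rejects when $P(\Delta(\Dobs,D)\le Ck^3\lambda\mid\Dobs)\le\alpha$ has size at most $\alpha$.
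\end{enumerate}
\end{theorem}

Part (a) concerns the PIRT with no modification. Along any sequence of experiments with fixed $(q,\gamma,B)$ in which $k^3\lambda/\min(1,M(\Dobs))\to0$ in probability, its limiting size is at most $\alpha$. With bounded outcomes and bounded degrees, $\lambda=O(1/N)$. At the usual scale $\tau\asymp N^{-1/2}$, the excess is then $O(N^{-1/2})$. The condition also allows degrees to grow as $o(N^{1/8})$ at that scale.

Dense spatial networks are covered as well. Suppose outcomes are bounded, each of $n$ hotspots reaches $O(N/n)$ units, $k$ is bounded, and $\tau\asymp n^{-1/2}$. Then the excess is $O(n^{-1/2})$, however large $N$ is.

Part (b) needs no condition on the scale. It says that all excess size is due to comparisons won by a margin of order $k^3\lambda$ or less. For bounded outcomes and degrees, that margin is $O(1/N)$.

\subsection{Weighted Sums with Arbitrary Outcomes}

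Assumption~\ref{ass:stat} involves outcomes that may be unobserved. Theorem~\ref{thm:mix} itself needs information only about rejected rows, and for linear statistics this is enough. Consider
\begin{equation}\label{eq:sum}
T(Y,d,d')=\sum_{i\in\I(d)\cap\I(d')}Y_i\,w_i(d),\qquad |w_i|\le1,
\end{equation}
where $w_i(d)$ and $1\{i\in\I(d)\}$ depend only on the labels in $J_i$, and $|J_i|\le k$. Up to scaling, this includes Horvitz--Thompson contrasts. Define the observable influence
\[
\ell(d)=2\max_j\sum_{i\in\I(d):\,j\in J_i}|Y_i(d)|.
\]

\begin{theorem}\label{thm:sum}
Suppose $H_0$ and Assumption~\ref{ass:design} hold, $T$ is given by \eqref{eq:sum}, and $\alpha\in(0,1/2)$. There is a constant $C$, depending only on $\alpha$, such that:
\begin{enumerate}
\item[(a)] For every $r>0$, $P\big(p(\Dobs)\le\alpha,\ \ell(\Dobs)\le rM(\Dobs)\big)\le\alpha+Ck^3r$.
\item[(b)] The test that rejects when $P(\Delta(\Dobs,D)\le Ck^3\ell(\Dobs)\mid\Dobs)\le\alpha$ has size at most $\alpha$.
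\end{enumerate}
\end{theorem}

\paragraph{Monte Carlo and Two-Sided Tests.}
Suppose the $p$-value is estimated from $R$ draws. By Hoeffding's inequality, the size at threshold $\alpha$ exceeds that of the exact test at threshold $\alpha+\eta$ by at most $e^{-2R\eta^2}$. For a two-sided test, the theorems apply to $T$ and to $-T$, each at threshold $\alpha/2$. Zhong's bound would require $\alpha/4$ for each tail.

\section{Sharpness of the Bounds}\label{sec:sharp}

All examples in this section use the difference in means on a graph, with $\epsilon_s=0$ and $\epsilon_c=1$. Thus the imputable units are the untreated ones, and the neighbor group consists of those adjacent to a treated unit. Outcomes lie in $[-1,1]$ and do not depend on the assignment, so $H_0$ holds.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $m\ge2$ and $r\ge1$ be integers with $2r-1\le m$. There is an experiment that treats one of $m$ eligible units at random and satisfies $P(p(\Dobs)\le r/m)=(2r-1)/m$.
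\item[(b)] For each $\alpha\in(0,1/2)$ there are $c>0$ and $\nu_0$ with the following property. For all integers $n\ge\nu\ge\nu_0$, there is a blocked experiment on a graph of maximum degree three with $N=4n+22$ units. It satisfies Assumption~\ref{ass:stat} with $k=2$, $\gamma=1/10$ and $\lambda=4/N$. With $\tau=\lambda\sqrt\nu/10$, it has $M(d)\ge\tau$ for all $d$, and
\[
P(p(\Dobs)\le\alpha)\ge\alpha+c\,\lambda/\tau.
\]
\item[(c)] Let $p^{abs}$ be the PIRT $p$-value based on $|T|$. For each $\alpha\in(0,1)$ there is a sequence of matched-pair experiments, on graphs of maximum degree one with $N\to\infty$, such that
\[
\liminf_{N\to\infty}P(p^{abs}(\Dobs)\le\alpha)>\alpha.
\]
\end{enumerate}
\end{theorem}

Part (a) attains the bound of Corollary~\ref{cor:gen}(a). Letting $m\to\infty$ shows that the worst-case size of the difference in means over all networks is $2\alpha$ for $\alpha\le1/2$. Part (b) shows that, for bounded $k$, the rate in Theorem~\ref{thm:main}(a) is optimal throughout the range $\lambda\lesssim\tau\lesssim\sqrt\lambda$. It also shows that the threshold cannot be raised above $\alpha$. In part (c), the one-sided test on the same data satisfies the conditions of Theorem~\ref{thm:main}, and the statistic is asymptotically normal. Normality alone therefore does not justify dropping the adjustment.

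\section{Conclusion}\label{sec:conc}

The factor of two in the PIRT is real for the difference in means on some networks. For one-sided tests it disappears when no randomized unit has much influence, and the remaining excess has worst-case order $\lambda/\tau$. This supports the unadjusted threshold in large experiments with local exposures. For two-sided alternatives it supports two one-sided tests, and not the absolute statistic.

Three points remain open. The constants are not numerically sharp, so the results do not certify a particular $p$-value such as those from Bogot\'a. The factor $k^3$ has not been optimized. Finally, I show that the limiting size of the absolute statistic can exceed $\alpha$, but I do not determine its worst-case value.

\begin{thebibliography}{99}
\bibitem[arXiv:2612.13491(2026)]{jack} arXiv:2612.13491 (2026): ``Jackknife+: New insights, extensions and merging,'' preprint.
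\bibitem[Athey et al.(2018)]{athey} Athey, S., D. Eckles, and G. W. Imbens (2018): ``Exact $p$-values for network interference,'' \emph{Journal of the American Statistical Association}, 113, 230--240.
\bibitem[Barber et al.(2021)]{barber} Barber, R. F., E. J. Cand\`es, A. Ramdas, and R. J. Tibshirani (2021): ``Predictive inference with the jackknife+,'' \emph{Annals of Statistics}, 49, 486--507.
\bibitem[Blattman et al.(2021)]{blattman} Blattman, C., D. P. Green, D. Ortega, and S. Tob\'on (2021): ``Place-based interventions at scale,'' \emph{Journal of the European Economic Association}, 19, 2022--2051.
\bibitem[Bobkov(2010)]{bobkov} Bobkov, S. G. (2010): ``Convex bodies and norms associated to convex measures,'' \emph{Probability Theory and Related Fields}, 147, 303--332.
\bibitem[Chatterjee(2009)]{chatterjee} Chatterjee, S. (2009): ``Fluctuations of eigenvalues and second order Poincar\'e inequalities,'' \emph{Probability Theory and Related Fields}, 143, 1--40.
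\bibitem[Chen et al.(2011)]{cgs} Chen, L. H. Y., L. Goldstein, and Q.-M. Shao (2011): \emph{Normal Approximation by Stein's Method}, Springer.
\bibitem[Chin(2018)]{chin} Chin, A. (2018): ``Central limit theorems via Stein's method for randomized experiments under interference,'' arXiv:1804.03105.
\bibitem[Diaconis and Shahshahani(1981)]{ds} Diaconis, P. and M. Shahshahani (1981): ``Generating a random permutation with random transpositions,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 57, 159--179.
\bibitem[Fishburn(1984)]{fishburn} Fishburn, P. C. (1984): ``Probabilistic social choice based on simple voting comparisons,'' \emph{Review of Economic Studies}, 51, 683--692.
\bibitem[Guan(2024)]{guan} Guan, L. (2024): ``A conformal test of linear models via permutation-augmented regressions,'' \emph{Annals of Statistics}, 52.
\bibitem[Kataoka(1963)]{kataoka} Kataoka, S. (1963): ``A stochastic programming model,'' \emph{Econometrica}, 31, 181--196.
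\bibitem[Lagoa et al.(2005)]{lagoa} Lagoa, C. M., X. Li, and M. Sznaier (2005): ``Probabilistically constrained linear programs and risk-adjusted controller design,'' \emph{SIAM Journal on Optimization}, 15, 938--951.
\bibitem[Levin and Peres(2017)]{lp} Levin, D. A. and Y. Peres (2017): \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society.
\bibitem[Li et al.(2026)]{lzz} Li, Z., H. Zhou, and Z. Zhang (2026): ``Group permutation testing in linear model: Sharp validity, power improvement, and extension beyond exchangeability,'' arXiv:2601.17734.
\bibitem[Liu et al.(2026)]{lsz} Liu, J., A. M. Shaikh, and L. Zhong (2026): ``Randomization tests in randomized saturation designs,'' arXiv:2607.04257.
\bibitem[Liu and Zhong(2026)]{liuzhong} Liu, J. and L. Zhong (2026): ``Randomization tests in switchback experiments,'' arXiv:2602.23257.
\bibitem[Puelz et al.(2022)]{puelz} Puelz, D., G. Basse, A. Feller, and P. Toulis (2022): ``A graph-theoretic approach to randomization tests of causal effects under general interference,'' \emph{Journal of the Royal Statistical Society, Series B}, 84, 174--204.
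\bibitem[Shao and Zhang(2019)]{shao} Shao, Q.-M. and Z.-S. Zhang (2019): ``Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs,'' \emph{Annals of Probability}, 47, 61--108.
\bibitem[Tian et al.(2025)]{tian} Tian, P., F. Yang, and P. Ding (2025): ``Stratified permutational Berry--Esseen bounds and their applications to statistics,'' arXiv:2503.13986.
\bibitem[Wang(2020)]{wang} Wang, R. (2020): ``Testing with $p^*$-values: Between $p$-values, mid $p$-values, and $e$-values,'' arXiv:2010.14010.
\bibitem[Zhong(2024)]{zhong} Zhong, L. (2024): ``Unconditional randomization tests for interference,'' arXiv:2409.09243.
\end{thebibliography}

\appendix

\section{Proof of the Theorems}

\subsection{The General Bound}

\paragraph{Proof of Theorem~\ref{thm:mix}.}
Let $\mu$ and $\nu$ range over probability vectors on $A$. By von Neumann's minimax theorem and antisymmetry,
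\[
\min_\mu\max_\nu\mu^\top K\nu=\max_\nu\min_\mu\mu^\top K\nu\le\max_\nu\nu^\top K\nu=0.
\]
A minimizing $\mu$ has $K_\mu(d')\le0$ for all $d'\in A$. For the second claim, take $A=\{d:K_d\in\mathcal C\}$, which we may assume nonempty. Then $K_\mu\in\mathcal C$ by convexity, and $P(A)\le P(K_\mu(D)\le0)$. \qed

\paragraph{Proof of Corollary~\ref{cor:gen}.}
(a) Apply Theorem~\ref{thm:mix} to $K=\operatorname{sign}\Delta$. Since $\Delta(d,d)=0$, each $d\in A$ has $\E[1-K_d(D)]\le2p(d)-P(d)\le2\alpha-P(d)$. The function $1-K_\mu$ is nonnegative, and it is at least one on $A$. Hence $P(A)\le\E[1-K_\mu(D)]\le2\alpha-\min_dP(d)$.

(b) Put $\beta=\alpha+\delta$, $Z_\mu=\sum_d\mu(d)Z_d$ and $m_\mu=\E Z_\mu$. Let $Q(\mu)$ be the $(1-\beta)$-quantile of $Z_\mu-m_\mu$. In the Gaussian case $Q(\mu)=z_\beta\sd(Z_\mu)$ is convex in $\mu$. More generally, for a symmetric log-concave vector and $\beta<1/2$, the $(1-\beta)$-quantile of a linear form is a seminorm of its coefficients \citep{lagoa,bobkov}.

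The variable $Z_\mu$ is either constant or has a symmetric density that is positive on an interval and zero elsewhere. In both cases $P(Z_\mu\le0)\le\beta$ holds exactly when $m_\mu>0$ and $m_\mu\ge Q(\mu)$. These conditions define a convex set. It contains every point mass on $A$, and therefore every $\mu$. Theorem~\ref{thm:mix} gives $P(A)\le P(\Delta_\mu(D)\le0)\le\beta+\delta$. \qed

\subsection{Local Functions}

From here on Assumption~\ref{ass:design} holds, and contrasts are viewed as functions of label vectors. Theorem~\ref{thm:mix} applies on the support of $X$ without change.

A function $f$ on that support is \emph{$k$-local} if it can be written as $f(x)=c+\sum_a\psi_a(x_{u_a})$, where each $u_a$ is a tuple of at most $k$ distinct positions. The \emph{load} of this representation is $\max_j\sum_{a:\,j\in u_a}\|\psi_a\|_\infty$. Let $\|f\|$ be the infimum of the load over all such representations; this is a seminorm. Write $\|f\|_2=(\E f(X)^2)^{1/2}$ and
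\[
\rho_\beta(f)=\E f(X)-z_\beta\sd f(X).
\]
For $\beta\le1/2$, the functional $\rho_\beta$ is concave. The first lemma is proved in Appendix~\ref{app:be}.

\begin{lemma}\label{lem:be}
There is a universal $C_0$ such that every $k$-local $f$ with mean $m$ and standard deviation $s>0$ satisfies
\[
\sup_t\big|P(f(X)\le t)-\Phi((t-m)/s)\big|\le C_0k^3\|f\|/s.
\]
\end{lemma}

\begin{lemma}\label{lem:cone}
Fix $\alpha\in(0,1/2)$. There is a constant $C_\alpha$ such that the following hold with $b=C_\alpha k^3$, for all $\beta\in[\alpha/2,1/2]$.
\begin{enumerate}
\item[(i)] If $f$ is $k$-local and $P(f(X)\le t)\le\beta$, then $\rho_\beta(f)\ge t-b\|f\|$.
\item[(ii)] If $K$ is antisymmetric with $k$-local rows, then $P(\rho_\beta(K_X)>b\|K_X\|)\le\beta$.
\item[(iii)] For such $K$, any $\beta\in[\alpha,(2\alpha+1)/4]$, any function $h$ and any $r>0$,
\[
P\big(h(X)>0,\ \ \rho_\beta(K_X)\ge-h(X),\ \ b\|K_X\|\le h(X)\le r\|K_X\|_2\big)\le\beta+C_\alpha r.
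\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ have mean $m$ and standard deviation $s$. I prove (i) together with the implication
\begin{equation}\label{eq:back}
\rho_\beta(f)>b\|f\|\quad\Longrightarrow\quad P(f(X)\le0)\le\beta.
\end{equation}

Suppose first that $s>4C_0k^3\|f\|/\alpha$. The error $\delta=C_0k^3\|f\|/s$ in Lemma~\ref{lem:be} is then below $\alpha/4$. On $[\alpha/4,1-\alpha/4]$ the function $\Phi^{-1}$ has Lipschitz constant $1/\phi(z_{\alpha/4})$. So $m+s\Phi^{-1}(\beta\pm\delta)$ is within $C_0k^3\|f\|/\phi(z_{\alpha/4})$ of $\rho_\beta(f)$. Both statements follow from Lemma~\ref{lem:be}.

Otherwise $s\le4C_0k^3\|f\|/\alpha$, and we choose $C_\alpha$ so that $b\|f\|\ge(2+z_{\alpha/2}+\sqrt{2/\alpha})s$. By Chebyshev's inequality $P(f(X)\le m+2s)\ge3/4$. The hypothesis of (i) thus forces $t<m+2s\le\rho_\beta(f)+b\|f\|$. The hypothesis of \eqref{eq:back} gives $m>s\sqrt{2/\alpha}$, so $P(f(X)\le0)\le\alpha/2$.

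For (ii), the set of $k$-local $f$ with $\rho_\beta(f)>b\|f\|$ is convex. Apply Theorem~\ref{thm:mix} and \eqref{eq:back}.

For (iii), put $\varepsilon=4(1+z_\beta)r$. If $\beta+\varepsilon>1/2$, then $r$ is bounded below in terms of $\alpha$, and the claim is trivial for large $C_\alpha$. Otherwise, let $f$ be a row satisfying the conditions, and put $u=\rho_\beta(f)+h\ge0$. Then $\|f\|_2\le|m|+s\le u+h+(1+z_\beta)s$. Since $4r\le1$,
\[
4h\le4r\|f\|_2\le u+h+\varepsilon s.
\]
As $z_{\beta+\varepsilon}\le z_\beta-\varepsilon$, we obtain $\rho_{\beta+\varepsilon}(f)\ge u-h+\varepsilon s\ge2h>b\|f\|$. Now apply (ii) at level $\beta+\varepsilon$.
\end{proof}

\subsection{The Upper Bounds}

\paragraph{Proof of Theorem~\ref{thm:sum}.}
The row
\[
\Delta_d(d')=\sum_{i\in\I(d)}Y_i(d)\,1\{i\in\I(d')\}\,(w_i(d)-w_i(d'))
\]
is $k$-local, with $\|\Delta_d\|\le\ell(d)$. If $\ell(d)=0$, the row is constant and equal to $\Delta(d,d)=0$, so neither test rejects. Assume $\ell(d)>0$.

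(a) If $p(d)\le\alpha$, Lemma~\ref{lem:cone}(i) gives $\rho_\alpha(\Delta_d)\ge-b\ell(d)$. Also $M(d)\le2\|\Delta_d\|_2$. Apply Lemma~\ref{lem:cone}(iii) with $h=b\ell$ and with $2br$ in place of $r$.

(b) If $P(\Delta_d(D)\le3b\ell(d))\le\alpha$, then $\rho_\alpha(\Delta_d)\ge2b\ell(d)>b\|\Delta_d\|$. Apply Lemma~\ref{lem:cone}(ii). \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
Constants $C_1,C_2,\dots$ depend only on $(\alpha,q,\gamma,B)$. We may assume that $k^3\lambda$ is below any given positive constant of this kind. In (b) this is a hypothesis, and otherwise (a) is trivial because $\tau\le1$.

\emph{Step 1: a local approximation.} Let $H_2$ be the second-order Taylor polynomial of $H$ at $\theta$, and set
\[
K(x,x')=H_2(S(x,x'))-H_2(S(x',x)).
\]
This is antisymmetric, and $|K|\le C_1$. With one argument fixed, each $S_r$ is $k$-local with load at most $\lambda$. Expanding a product $S_rS_{r'}$ term by term gives a $2k$-local representation with load at most $2\lambda$. Hence the rows of $K$ are $2k$-local, with $\|K_x\|\le C_1\lambda$. Let $b$ be the constant of Lemma~\ref{lem:cone} for $2k$.

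\emph{Step 2: the remainder.} The pair $(X,X')$ is a blocked design with $2n$ positions. In $S_r$, let $\omega_j$ be the sum of $\|\psi_a\|_\infty$ over the terms that involve position $j$. Then $\omega_j\le\lambda$ and $\sum_j\omega_j\le2k$.

Reveal the labels in order of decreasing $\omega_j$. The conditional laws given two possible labels at $j$ can be coupled so that they differ only at $j$ and at most one later position. The martingale increment at $j$ is therefore at most $4\omega_j$ in absolute value. Azuma's inequality gives
\[
P(|S_r-\theta_r|>t)\le2\exp\{-t^2/(64k\lambda)\}.
\]
Take $t=k^{1/2}\lambda^{1/3}\le\gamma$. Outside an event of probability $4q\exp(-\lambda^{-1/3}/64)\le\lambda^2$, both $S(X,X')$ and $S(X',X)$ are within $t$ of $\theta$. Taylor's theorem then gives $|\Delta-K|\le C_2k^{3/2}\lambda$.

Choose $h=C_3k^3\lambda$ at least as large as this bound and as $bC_1\lambda$. Let $\mathcal G$ be the set of $x$ with $P(|\Delta_x(X')-K_x(X')|>h)\le\lambda$. By Markov's inequality, $P(X\notin\mathcal G)\le\lambda$. For $x\in\mathcal G$ and any $v$, Lemma~\ref{lem:cone}(i) yields
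\begin{equation}\label{eq:transfer}
P(\Delta_x(X')\le v)\le\alpha\ \Longrightarrow\ P(K_x(X')\le v-h)\le\alpha+\lambda\ \Longrightarrow\ \rho_{\alpha+\lambda}(K_x)\ge v-2h.
\end{equation}

\emph{Step 3: part (a).} We may assume $\tau\ge2h$. Let $x\in\mathcal G$ have $p(x)\le\alpha$ and $M(x)\ge\tau$. Then $P(|K_x(X')|\ge\tau/2)\ge1/2-\lambda\ge1/4$, so $\|K_x\|_2\ge\tau/4$. Use \eqref{eq:transfer} with $v=0$. Then apply Lemma~\ref{lem:cone}(iii) with $\beta=\alpha+\lambda$, the constant function $2h$, and $r=8h/\tau$. Adding $P(X\notin\mathcal G)$ bounds the probability in (a) by $\alpha+2\lambda+8C_\alpha h/\tau$.

\emph{Step 4: part (b).} Since $|K|\le C_1$, we have $\rho_{\alpha-\lambda}(K_x)\ge\rho_{\alpha+\lambda}(K_x)-C_4\lambda$. Take any margin $v\ge4h+C_4\lambda$. By \eqref{eq:transfer}, each rejected $x\in\mathcal G$ has $\rho_{\alpha-\lambda}(K_x)\ge2h>b\|K_x\|$. By Lemma~\ref{lem:cone}(ii), the size is at most $(\alpha-\lambda)+\lambda$. \qed

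\subsection{The Lower Bounds}

A \emph{private neighbor} of an eligible unit is a unit that is never treated and is adjacent to that unit alone. Let $\Sigma(d,d')$ be the outcome total of the neighbor group, and let $N_1,N_0$ be the two group sizes. In every construction below, $N_1$ and $N_0$ are positive and unchanged when $d$ and $d'$ are swapped. The outcome total over $\I(d)\cap\I(d')$ is also unchanged. Hence
\begin{equation}\label{eq:dim}
\Delta(d,d')=\Big(\frac1{N_1}+\frac1{N_0}\Big)\big(\Sigma(d,d')-\Sigma(d',d)\big).
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:sharp}(a).}
I show that every tournament on $\{1,\dots,m\}$ is the ``beats'' relation of some experiment. Let $1,\dots,m$ be the eligible units. For $a<a'$, join them by an edge, written $a\sim a'$, exactly when $a$ is to beat $a'$. Add private neighbors until each eligible unit has exactly $m$ neighbors; each receives at least one.

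Put $y_a=-2\varepsilon a$. Choose the outcomes of the private neighbors so that the outcomes of all neighbors of $a$ add up to $\varepsilon a$. For small $\varepsilon>0$, this can be done with all outcomes in $[-1,1]$.

Now $N_1=m-1\{a\sim a'\}$ is symmetric, and $\Sigma(a,a')=\varepsilon a+2\varepsilon a'\,1\{a\sim a'\}$. Therefore
\begin{equation}\label{eq:gadget}
\Sigma(a,a')-\Sigma(a',a)=\varepsilon(a-a')\big(1-2\cdot1\{a\sim a'\}\big),
\end{equation}
which has the required sign.

Finally, place $2r-1$ of the eligible units on a circle. Let each beat the next $r-1$ on the circle and every unit off the circle. Each of them loses to $r-1$ assignments and ties with itself, so its $p$-value is $r/m$. The size is at least $(2r-1)/m$, and Corollary~\ref{cor:gen}(a) gives equality. \qed

\paragraph{Proof of Theorem~\ref{thm:sharp}(b).}
Use $n+2$ independent blocks, each of which treats one of its eligible units at random. One block is the construction of part (a) for a three-cycle. It has ten units, and we choose $\varepsilon$ so that \eqref{eq:gadget} is at most $1/2$ in absolute value. Of the other blocks, $n$ have two eligible units and one has six. Each of their eligible units has outcome zero and one private neighbor.

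In each of $\nu$ of the pairs, give one private neighbor outcome $1$. Do the same for $v\in\{0,\dots,5\}$ private neighbors in the block of six. All remaining private neighbors in these blocks have outcome $0$. Both groups always contain at least $n\ge N/5$ units, so Example~\ref{ex:dim} gives the stated $k$, $\gamma$ and $\lambda$.

Let $W$ be the contribution of the last $n+1$ blocks to $\Sigma$ under $\Dobs$, and let $W'$ be their contribution under $D$. Then $W$ is the sum of $V\sim\mathrm{Bin}(\nu,1/2)$ and an independent Bernoulli$(v/6)$ variable. By \eqref{eq:dim}, the sign of the contrast is that of $W-W'$, with ties decided by the three-cycle. On $\{W=w\}$ the $p$-value is therefore
\[
G(w,v)=P(W'>w)+\tfrac23P(W'=w)=(1-\tfrac v6)G(w,0)+\tfrac v6G(w-1,0).
\]

Choose $w$ with $G(w,0)\le\alpha<G(w-1,0)$, and then the largest $v$ with $G(w,v)\le\alpha$. As $\nu\to\infty$, the central limit theorem gives $w=\nu/2+(z_\alpha/2+o(1))\sqrt\nu$. By the de Moivre--Laplace local limit theorem, both $P(V=w)$ and $P(V=w-1)$ equal $(1+o(1))\kappa$, where $\kappa=2\phi(z_\alpha)/\sqrt\nu$. The same then holds for $P(W=w)$ and for $G(w-1,0)-G(w,0)$. In particular, $G(w,v)\ge\alpha-(1+o(1))\kappa/6$.

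The test rejects whenever $W\ge w$. Its size is thus at least
\[
P(W\ge w)=G(w,v)+\tfrac13P(W=w)\ge\alpha+(1-o(1))\kappa/6.
\]
Since $\lambda/\tau=10/\sqrt\nu$, this is the claimed bound.

It remains to check the scale. Every atom of $W'$ has mass at most $1/\sqrt\nu$. For $\nu\ge100$ and any given $W$, it follows that $|W-W'|>\sqrt\nu/5$ with probability at least $1/2$. On that event, \eqref{eq:dim} and $1/N_1+1/N_0\ge4/N$ give $|\Delta|\ge\lambda(\sqrt\nu/5-1/2)\ge\tau$. \qed

\paragraph{Proof of Theorem~\ref{thm:sharp}(c).}
Take an even number $n$ of matched pairs $\{j^+,j^-\}$, and let $\xi_j=\pm1$ record which member is treated. Unit $j^\pm$ has outcome $\pm a_j$ and one private neighbor, whose outcome is $\pm b_j$. Set $(a_j,b_j)=(-1,1/5)$ for $j\le n/2$, and $(a_j,b_j)=(-1/2,0)$ otherwise. Add $L=\lfloor c\sqrt n/4\rfloor$ isolated, never-treated units with outcome $-1$. The constant $c$ is chosen below.

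Here $N_1=n$ and $N_0=n+|\{j:\xi_j=\xi'_j\}|+L$. Writing $T=T(y,d,d')$ and $T'=T(y,d',d)$, direct calculation gives
\begin{align*}
T-T'&=(1/n+1/N_0)\sum_jb_j(\xi_j-\xi'_j),\\
N_0(T+T')&=\sum_j\big((1+N_0/n)b_j+a_j\big)(\xi_j+\xi'_j)+2L.
\end{align*}
Put $g_n=(n/2)^{-1/2}\sum_{j\le n/2}\xi_j$ and $w_n=n^{-1/2}\sum_j\xi_j$, and define $g'_n,w'_n$ from $\xi'$ in the same way. Then $T-T'$ has the sign of $g_n-g'_n$. Since $N_0/n\to3/2$ in probability and $\frac52b_j+a_j=-\frac12$ for all $j$,
\[
2N_0(T+T')/\sqrt n=c-w_n-w'_n+o_P(1).
\]

The pair $(g_n,w_n)$ converges in law to a standard bivariate normal $(g,w)$ with correlation $1/\sqrt2$. Also, $|T'|\ge|T|$ exactly when $(T-T')(T+T')\le0$. Hence $p^{abs}$ converges in law to $\pi(g,w)$, where $\pi$ is the continuous function
\[
\pi(g,w)=P(E_1)+P(E_2)-2P(E_1\cap E_2),\qquad E_1=\{g'>g\},\quad E_2=\{w'>c-w\},
\]
and the probabilities are over an independent copy $(g',w')$. By the portmanteau theorem, it suffices to show $P(\pi(g,w)<\alpha)>\alpha$.

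Write $z=z_\alpha$. Fix $t_0$ such that $\bar\Phi(z+1)+\bar\Phi(t_0)<\alpha$ and $P(g'>z+1\mid w'>t)\ge3/4$ for all $t\ge t_0$. Suppose $w\le c-t_0$. If $g>z+1$, then $\pi\le P(E_1)+P(E_2)<\alpha$. If $z-\bar\Phi(c-w)\le g\le z+1$, then
\[
\pi\le\bar\Phi(g)-\tfrac12\bar\Phi(c-w)<\alpha,
\]
because $\phi<1/2$. For large $c$ it follows that
\[
P(\pi<\alpha)\ge\alpha-\bar\Phi(c-t_0)+P\big(z-\bar\Phi(2c/3)\le g<z,\ \ c/3\le w\le c/3+1\big).
\]
Given $g$, the variable $w$ is normal with mean $g/\sqrt2$ and variance $1/2$. The last probability is therefore $\exp\{-2c^2/9-c^2/9+O(c)\}=\exp\{-c^2/3+O(c)\}$. The subtracted term is $\exp\{-c^2/2+O(c)\}$. A large enough $c$ completes the proof. \qed

\section{Proof of the Normal Approximation}\label{app:be}

This appendix proves Lemma~\ref{lem:be}. The letter $C$ denotes universal constants.

A single position with rational label probabilities can be realized as the first position of a permuted block whose other positions are unused. General probabilities follow by continuity, since the bound does not involve block sizes. So assume that every block is permuted. Normalize $f$ to have mean zero and variance one, and fix a $k$-local representation with load $\ell$.

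\emph{Step 1: random transpositions.} For a pair $e$ of positions in a block of size $n_e$, let $x^e$ be $x$ with those two labels swapped. Put $c_e=1/n_e$ and $\nabla_eg(x)=g(x^e)-g(x)$. Define
\[
\cL=\sum_ec_e\nabla_e,\qquad \cE(g,g')=-\E[g\,\cL g']=\tfrac12\sum_ec_e\E[\nabla_eg\,\nabla_eg'],\qquad \cE(g)=\cE(g,g).
\]
The pairs containing any given position have total rate less than one. With these rates, random transpositions on a block of size at least two have spectral gap one \citep{ds}. The gap of a product chain is the smallest gap of its factors, so $\Var g\le\cE(g)$.

The transpositions also move each tuple $u$ of at most $k$ distinct positions. This is a symmetric Markov chain on the orbit of $u$, with gap at least one. Write $p_t$ for its transition kernel and $\Pi$ for the kernel that is uniform on the orbit. Then
\[
e^{t\cL}[\psi(x_u)]=\sum_vp_t(u,v)\psi(x_v).
\]
The tuple chain jumps at total rate at most $k$, so its generator has spectrum in $[-2k,0]$. It follows that $f$ is a sum of eigenfunctions of $-\cL$ with eigenvalues at most $2k$. Thus $\cE(f)\le2k$. The function $F=\int_0^\infty e^{t\cL}f\,dt$ satisfies $-\cL F=f$ and $\cE(F)\le1$.

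\emph{Step 2: mixing of tuples.} I claim that $p_t(u,\cdot)$ is within $1/4$ of uniform in total variation at $t_1=Ck\log(2k)$. The tuple meets at most $k$ blocks, and they evolve independently. It is enough to reach distance $1/(4k)$ in each block.

Let the block have size $n'$, and put $t_0=\log(8k^2)$. If $n'\le8k^3(2t_0+1)$, the spectral gap bounds the distance by $(n')^{k/2}e^{-t}$, which suffices.

Otherwise, compare the tuple with independent walkers, each of which jumps at rate one to a uniform position in the block. The two processes have the same rates for jumps to unoccupied positions. Their other transitions have total rate at most $2k^2/n'$. At time $t_0$ the walkers are within $ke^{-t_0}$ of independent uniform positions, and these are within $k^2/n'$ of a uniform tuple of distinct positions. The distance at $t_0$ is therefore at most $k^2(2t_0+1)/n'+ke^{-t_0}\le1/(4k)$. It does not increase afterwards, which proves the claim.

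Put $t_*=2t_1$. By symmetry and the Cauchy--Schwarz inequality, as in \citet[Lemma~19.3]{lp},
\[
p_{t_*}(u,v)=\sum_{u'}p_{t_1}(u,u')p_{t_1}(v,u')\ge\Pi(u,v)\Big(\sum_{u'}\min\{p_{t_1}(u,u'),p_{t_1}(v,u')\}\Big)^2\ge\tfrac14\Pi(u,v).
\]

\emph{Step 3: the load of $F$.} By Step 2, $Q=(4p_{t_*}-\Pi)/3$ is a doubly stochastic kernel. For $t=it_*+t'$ with $i$ an integer and $0\le t'<t_*$,
\[
p_t=(3/4)^iR_t+(1-(3/4)^i)\Pi,\qquad R_t=Q^ip_{t'}.
\]
The kernels $p_t$ and $\Pi$ have the property
\[
R(u,\{v:j\in v\})=\sum_{j'\in u}R(j',j),
\]
where the right side uses the same kernel on single positions. This property passes to linear combinations and products, so $R_t$ has it. On single positions $R_t$ is doubly stochastic. Hence $\sum_a\sum_vR_t(u_a,v)\psi_a(x_v)$ has load at most $\ell$.

The term with $\Pi$ contributes only a constant. So $e^{t\cL}f$ has a representation with load at most $(3/4)^i\ell$. Integrating over $t$ shows that $F$ is $k$-local, with load $\ell_F\le4t_*\ell\le Ck\log(2k)\,\ell$.

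\emph{Step 4: Stein's method.} This step follows \citet{shao}. Define
\[
\Gamma=\tfrac12\sum_ec_e\nabla_eF\,\nabla_ef,\qquad\Gamma^*=\tfrac12\sum_ec_e|\nabla_eF|\,\nabla_ef.
\]
Then $\E\Gamma=\E f^2=1$. Also $\E\Gamma^*=0$, because the map $x\mapsto x^e$ preserves the law of $X$ and reverses the sign of the $e$-th term.

Fix $z$, and let $h$ be the bounded solution of $h'(w)-wh(w)=1\{w\le z\}-\Phi(z)$. It satisfies $|h'|\le1$, and $wh(w)$ is increasing and bounded by one in absolute value \citep[Lemma~2.3]{cgs}. The function $G(w)=wh(w)+1\{w>z\}$ is nondecreasing, with $|G|\le2$ and $|h'(w')-h'(w)|\le|G(w')-G(w)|$. Therefore
\[
|h(w')-h(w)-(w'-w)h'(w)|\le(w'-w)(G(w')-G(w)).
\]
Since $\E[fh(f)]=\cE(F,h(f))$, we obtain
\[
\big|\E[fh(f)]-\E[\Gamma h'(f)]\big|\le\tfrac12\sum_ec_e\E\big[|\nabla_eF|\,\nabla_ef\,\nabla_eG(f)\big]=-2\E[\Gamma^*G(f)],
\]
where the equality again uses the map $x\mapsto x^e$. Hence
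\begin{equation}\label{eq:stein}
|P(f\le z)-\Phi(z)|\le\sd(\Gamma)+4\sd(\Gamma^*).
\end{equation}

\emph{Step 5: the two variances.} We have $|\nabla_ef|\le4\ell$. Define a symmetric array $A^f$ as follows. If $e$ and $e'$ intersect, put $A^f_{ee'}=8\ell$. Otherwise, let $A^f_{ee'}$ be four times the sum of $\|\psi_a\|_\infty$ over the tuples $u_a$ that meet both $e$ and $e'$. Then
\[
|\nabla_ef(x^{e'})-\nabla_ef(x)|\le A^f_{ee'},\qquad\sum_ec_eA^f_{ee'}\le16\ell+8k\ell\le24k\ell.
\]
By symmetry and the Cauchy--Schwarz inequality, any numbers $g_e$ satisfy
\[
\sum_{e'}c_{e'}\Big(\sum_ec_eA^f_{ee'}g_e\Big)^2\le(24k\ell)^2\sum_ec_eg_e^2.
\]
Define $A^F$ in the same way; it obeys the same bounds with $\ell_F$ in place of $\ell$. For $\Lambda\in\{\Gamma,\Gamma^*\}$,
\[
2|\nabla_{e'}\Lambda(x)|\le\sum_ec_e\big(A^F_{ee'}|\nabla_ef(x^{e'})|+A^f_{ee'}|\nabla_eF(x)|\big).
\]
The arrays are deterministic, and $X^{e'}$ has the same law as $X$. Consequently,
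\[
\Var\Lambda\le\cE(\Lambda)\le\tfrac12\big[(24k\ell_F)^2\cE(f)+(24k\ell)^2\cE(F)\big]\le Ck^5\log^2(2k)\,\ell^2\le Ck^6\ell^2.
\]
Substituting into \eqref{eq:stein} and taking the infimum over representations proves the lemma. \qed

\end{document}
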